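\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\renewcommand{\l}{\mathfrak{l}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\tp}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\GK}{GKdim}
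\DeclareMathOperator{\Rea}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Parabolic induction and sheets of Dixmier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle two questions about Vogan's induction of completely prime Dixmier algebras: whether the induced algebra depends only on the Levi factor of the parabolic subgroup, and whether distinct sheets are disjoint. Both answers are negative, with counterexamples for $SL_4$ and $SL_6$. We then show how much of the first property survives. It always holds when the twisting character is treated as a variable. After specialization, it holds outside an explicit finite union of hyperplanes, which is empty for weakly unipotent algebras. For every value of the character, the induced algebras contain a common subalgebra with the expected multiplicities, and they have the same skew field of fractions.
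\end{abstract}

{\small \underline{Key words}: Dixmier algebras, parabolic induction, generalized Verma modules, sheets.\\
\underline{AMS classification codes}: 17B35, 17B08, 22E46.}

\tableofcontents

\section{Introduction}

Dixmier algebras were introduced by Vogan, \cite{V2,V3}, as the objects that the orbit method should attach to coadjoint orbits of a complex reductive group $G$ and to their covers. They are finite extensions of quotients of $\U(\g)$ that carry a compatible $G$-action. The ones relevant to the orbit method are completely prime, that is, they have no zero divisors. For their place in the theory of primitive ideals and unipotent representations we refer to \cite{McG,Lo,LMM}.

The main source of such algebras is parabolic induction, \cite{V3}. It assigns a Dixmier algebra $\Ind_P A_\xi$ for $G$ to a parabolic subgroup $P$ with Levi factor $L$, a Dixmier algebra $A$ for $L$, and a character $\xi$ of the Lie algebra of $L$. Its classical model is well understood. An induced orbit depends on $L$ but not on $P$, \cite{LS}. Inducing from a rigid orbit and varying $\xi$ gives a sheet, \cite{B}. Sheets of orbits may overlap, but the overlaps disappear once covers are taken into account, as in Losev's theory of birational sheets, \cite{Lo}.

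This leads to two questions about completely prime Dixmier algebras. Is $\Ind_P A_\xi$ independent of $P$? Are distinct sheets of Dixmier algebras disjoint? Both belong to the program of \cite{V3}, where, as we recall it, positive answers are expected. We have not been able to recheck the original wording, so we state the questions in our own terms in Subsection \ref{ssProblems}.

The strongest result on the first question known to us is due to Losev, Mason-Brown, and Matvieievskyi. They prove independence of $P$ when $A$ is a filtered quantization of the ring of functions on a nilpotent cover; see \cite[Proposition 7.13]{LMM} and the statement that follows it. Their proof relies on the classification of quantizations of symplectic singularities, which does not apply to a general completely prime algebra. For the annihilators of modules induced from characters, independence of $P$ goes back to Borho and Jantzen, \cite{BJ}.

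In this paper we answer both questions, with no hypothesis on the associated graded algebra of $A$.

First, we prove that the induced algebras are isomorphic when $\xi$ is a variable (Theorem \ref{thFamily}). Second, we show that for every numerical $\xi$ they contain a common Dixmier algebra, which has the $G$-multiplicities of $\ind_L^G A$ and the same skew field of fractions as each of them (Theorem \ref{thFlat}). Third, we prove that they are isomorphic unless $\xi$ lies on one of finitely many explicit hyperplanes. There are no such hyperplanes if $A$ is weakly unipotent (Theorem \ref{thMain}).

Finally, we show that the exceptions are real. For $G=SL_4$ we give an algebra $A$ with exactly one exceptional value of $\xi$. At that value, two opposite parabolic subgroups give algebras that are not isomorphic even as $G$-modules (Theorem \ref{thSL4}). For $G=SL_6$ we give two distinct sheets with a common member (Theorem \ref{thSL6}).

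The positive results rest on the following idea. The induced algebra consists of intertwining operators between a generalized Verma module and its tensor products with finite dimensional modules. For generic $\xi$ such an operator is determined by its highest component, as in \cite{EV,DM}. A twisting functor then identifies the algebras attached to different $P$ over the field of rational functions in $\xi$. The polynomial families become two orders in one algebra, and both stay without zero divisors modulo every irreducible polynomial. This forces them to be equal, for the same reason that a division algebra over a local field has only one maximal order.

Section \ref{sDA} sets up the induction and states the two problems. Section \ref{sGen} treats a generic parameter. Section \ref{sInd} contains the independence theorems, and Section \ref{sEx} the counterexamples.

\section{Dixmier algebras and parabolic induction}
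\label{sDA}

\subsection{Dixmier algebras}

Throughout, $G$ is a connected complex reductive group, and modules over algebraic groups are rational. The letter $V$ denotes a finite dimensional $G$-module, and $[X:V]:=\dim\Hom_G(V,X)$. A $G$-module $X$ is \emph{admissible} if all these numbers are finite. We write $\ind$ for induction of rational modules.

\begin{definition}[\cite{V3}]
A \emph{Dixmier algebra} for $G$ is a unital algebra $A$ with an action of $G$ by automorphisms and an equivariant homomorphism $\phi\colon\U(\g)\to A$ such that
\begin{enumerate}
\item every $x\in\g$ acts on $A$ by the commutator with $\phi(x)$;
\item $A$ is admissible, and finitely generated as a left $\U(\g)$-module.
\end{enumerate}
It is \emph{completely prime} if it is a domain. Isomorphisms of Dixmier algebras are required to commute with $\phi$.
\end{definition}

A finite dimensional $G$-stable subspace generates $A$ as a left $\U(\g)$-module if and only if it does so as a right module. Hence a completely prime $A$ is a Noetherian domain and has a skew field of fractions. Its subalgebra $A^G$ is a finite dimensional domain, so $A^G=\C$. In particular, $\phi$ sends the center of $\U(\g)$ to scalars, and the connected center $Z(G)^\circ$ acts on $A$ trivially.

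\begin{lemma}
\label{lmMeet}
Let a domain $B$ be finitely generated as a left module over a left Noetherian subring $B_0$. Then every nonzero ideal of $B$ has nonzero intersection with $B_0$.
\end{lemma}
\begin{proof}
Let $b\ne0$ lie in the ideal. The chain of modules $\sum_{i\le j}B_0b^i$ stabilizes, so there is a nontrivial relation $\sum u_ib^i=0$ with $u_i\in B_0$. In a relation of least degree we have $u_0\neq0$, since $b$ can be cancelled. This $u_0$ lies in the ideal.
\end{proof}

\subsection{Induced algebras}

Fix a Levi subgroup $L\subset G$ and write $\l=\z\oplus\l'$, where $\z$ is the center and $\l'=[\l,\l]$. We identify $\z^*$ with the space of characters of $\l$. Let $\Lambda\subset\z^*$ be the lattice generated by the $\z$-weights of $\g$.

Let $\Pc$ be the set of parabolic subgroups with Levi factor $L$. For $P=LN\in\Pc$ we denote by $\n$ and $\n^-$ the nilradicals of $\p$ and of the opposite subalgebra. We put $\rho_P:=\frac12\tr_\n\ad\in\z^*$ and let $\Lambda_P$ be the set of nonempty sums of $\z$-weights of $\n$.

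For a left $\U(\l)$-module $X$ set
$$
M_P(X):=\U(\g)\tp_{\U(\p)}X\simeq\U(\n^-)\tp X,
$$
where $\n$ acts on $X$ by zero and $x\in\l$ acts as $x-\rho_P(x)$.

We call $X$ \emph{equivariant} if it has an $L$-action for which the map $\U(\l)\tp X\to X$ is equivariant. Equivalently, $X$ is a $\U(\l)$-bimodule whose adjoint action integrates to $L$. In this case $P$ acts on $M_P(X)$, by $\Ad$ on the first factor and through $L$ on the second. Consider the sheaf on $G/P$ whose local sections are the regular functions $F$ on open subsets of $G$, with values in $M_P(X)$, such that $F(gp)=p^{-1}F(g)$. The formula $(uF)(g)=(\Ad(g^{-1})u)F(g)$ makes it a sheaf of $\U(\g)$-modules. Its cohomology groups $H^i_P(X)$ are equivariant $\U(\g)$-modules, and
\begin{equation}
\label{eqFrob}
\Hom_G\bigl(V,H^0_P(X)\bigr)=\Hom_P\bigl(V,M_P(X)\bigr).
\end{equation}

Let $D$ be an algebra and let $X,Y$ be $(\U(\g),D)$-bimodules. We denote by $\Lc(X,Y)$ the largest subspace of $\Hom_D(X,Y)$ on which the adjoint action of $\g$ integrates to $G$. The same notation is used for $L$ in place of $G$.

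\begin{lemma}
\label{lmStages}
Let $X,Y$ be $(\U(\l),D)$-bimodules such that the adjoint action of $\z$ on $\Hom_D(X,Y)$ is by scalars. Then there is a natural isomorphism of equivariant $\U(\g)$-modules
$$
\Lc\bigl(M_P(X),M_P(Y)\bigr)\simeq H^0_P\bigl(\Lc(X,Y)\bigr).
$$
\end{lemma}
\begin{proof}
Frobenius reciprocity gives
$$
\Hom_\g\bigl(V,\Hom_D(M_P(X),M_P(Y))\bigr)=\Hom_\p\bigl(V,\Hom_D(X,M_P(Y))\bigr).
$$
A $\z$-eigenvector in $\Hom_D(X,\U(\n^-)\tp Y)$ takes values in $F\tp Y$, where $F$ is a single $\z$-weight space of $\U(\n^-)$. Since $F$ is a finite dimensional $L$-module, the $L$-rational part of $\Hom_D(X,M_P(Y))$ is $\U(\n^-)\tp\Lc(X,Y)=M_P(\Lc(X,Y))$. By (\ref{eqFrob}), the map that sends $T$ to the function $g\mapsto(g^{-1}T)|_X$ is therefore bijective. It commutes with $G$ and with $\U(\g)$.
\end{proof}

From now on, \emph{$A$ is a completely prime Dixmier algebra for $L$}. The map $\phi|_\z$ is a character, and we normalize it to be zero. For a commutative $\C$-algebra $R$ and $\xi\in\z^*\tp R$, let $A_\xi$ be the algebra $A\tp R$ with the map $\phi_\xi(x)=\phi(x)+\xi(x)$, $x\in\l$. Then $M_P(A_\xi)$ is a $(\U(\g),A_\xi)$-bimodule.

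\begin{definition}
The \emph{induced algebra} is
$$
\Ind_P A_\xi:=\Lc\bigl(M_P(A_\xi),M_P(A_\xi)\bigr),\qquad D=A_\xi.
$$
Its product is composition, and $\phi$ is given by the action of $\U(\g)$.
\end{definition}

By Lemma \ref{lmStages}, $\Ind_PA_\xi=H^0_P(A_\xi)$. Up to left-right conventions, this is the induction of \cite{V3,LMM}.

Induction can be done in stages. Let $Q\supset P$ be a parabolic subgroup with Levi factor $L_1\supset L$. Put $X=M_{P\cap L_1}(A_\xi)$ and $E=\Lc(X,X)$. Then $M_Q(E)\tp_EX=M_P(A_\xi)$, which gives an algebra homomorphism
\begin{equation}
\label{eqStages}
\Ind_Q\bigl(\Ind_{P\cap L_1}A_\xi\bigr)\longrightarrow\Ind_PA_\xi .
\end{equation}
It is bijective, because Lemma \ref{lmStages} identifies both sides with $H^0_Q(E)$.

\subsection{Finiteness properties}

For $R=\C$ the next two propositions say, in particular, that $\Ind_PA_\xi$ is a completely prime Dixmier algebra. This is known, \cite{V3}, and the arguments descend from \cite{C,BB}. We need the statements in families, so we give proofs.

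\begin{propn}
\label{prDomain}
Let $R$ be a Noetherian domain and $B=\Ind_PA_\xi$.
\begin{enumerate}
\item $B$ is a domain and a torsion free $R$-module, and each $\Hom_G(V,B)$ is finitely generated over $R$.
\item The formation of $B$ commutes with localization of $R$.
\item For $0\ne q\in R$, let $\bar\xi$ be the image of $\xi$ in $\z^*\tp R/qR$. There is an embedding of algebras $B/qB\to\Ind_PA_{\bar\xi}$ whose cokernel is the kernel of $q$ on $H^1_P(A_\xi)$.
\end{enumerate}
\end{propn}
\begin{proof}
Put $M=M_P(A_\xi)$. It is a free $R$-module. Its $L$-isotypic components have finite rank, because $A$ is admissible and $\z$ acts on $A$ trivially. Together with (\ref{eqFrob}), this gives all the assertions about $R$-modules in 1 and 2. Assertion 3 is the cohomology sequence of $0\to M\stackrel{q}{\to}M\to M/qM\to0$.

It remains to show that $B$ is a domain. The algebra $A\tp R$ is a domain. Indeed, we may assume $R$ finitely generated, and then any two nonzero elements stay nonzero at some point of $\operatorname{Spec}R$. The invariants $B^{\n^-}$ are endomorphisms of the $(\U(\n^-),A\tp R)$-bimodule $M$, which is free of rank one. So they lie in the domain $\U(\n^-)^{op}\tp A\tp R$.

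If $\delta$ is a locally nilpotent derivation of a $\C$-algebra and $\ker\delta$ is a domain, then the algebra is a domain. This follows from the equality $\delta^{i+j}(ab)=\binom{i+j}{i}\delta^i(a)\delta^j(b)$, valid when $\delta^{i+1}a=\delta^{j+1}b=0$. Applying this along a complete flag of ideals of $\n^-$, we pass from $B^{\n^-}$ to $B$.
\end{proof}

Put $d:=\GK A+2\dim\n$.

\begin{propn}
\label{prFinite}
Let $R$ be a Noetherian domain.
\begin{enumerate}
\item Each $H^i_P(A_\xi)$ is a finitely generated $\U(\g)\tp R$-module.
\item If $R=\C$, then $\GK H^0_P(A_\xi)=d$.
\item If $R=\C[t]$, then the kernel of $t$ on $H^1_P(A_\xi)$ is a finitely generated $\U(\g)$-module of Gelfand-Kirillov dimension less than $d$.
\end{enumerate}
\end{propn}
\begin{proof}
Choose a finite dimensional $L$-stable subspace $A^0$ generating $A$ over $\U(\l)$. Filter $A$ by the subspaces $\U_{\le j}(\l)A^0$, and $M=M_P(A_\xi)$ by the $P$-stable subspaces $(\U_{\le j}(\g)\tp R)A^0$. By the PBW theorem,
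$$
\gr M=\bigl(S(\g/\n)\tp_{S(\l)}\gr A\bigr)\tp R .
$$
The first factor defines a coherent sheaf $\F$ on $G/P\times\g^*$ with support
$$
Y=G\times_P\{\eta\in\n^\perp:\ \eta|_\l\in\operatorname{supp}\gr A\},\qquad \dim Y=d.
$$
The projection $\pi\colon Y\to\g^*$ is proper, so the $S(\g)$-modules $H^i(\F)$ are finitely generated. The spectral sequence of the filtered \v{C}ech complex shows that $\gr H^i_P(A_\xi)$ is a subquotient of $H^i(\F)\tp R$. This proves 1.

Let $Z\subset\g^*$ be the closed set over which the fibers of $\pi$ have positive dimension. Then $\dim Z<d$, and $H^1(\F)$ is supported in $Z$. The associated graded module of the kernel in 3 is a subquotient of $H^1(\F)[t]$ annihilated by $t$. Hence it is finitely generated over $S(\g)$ and supported in $Z$. This proves 3.

The support of $\gr A$ is a finite union of nilpotent orbits. Induction of a nilpotent orbit raises its dimension by $2\dim\n$, \cite{LS}, so $\dim\pi(Y)=d$. Since $\pi$ is finite outside $Z$, the support of $H^0(\F)$ has dimension $d$. For $R=\C$, the images of the differentials leaving $H^0(\F)$ form an ascending chain in the Noetherian module $H^1(\F)$. So only finitely many of these differentials are nonzero, and $H^0(\F)/\gr H^0_P(A_\xi)$ is supported in $Z$. This proves 2.
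\end{proof}

\subsection{Two problems}
\label{ssProblems}

We call $A$ \emph{rigid} if it is not induced from a completely prime Dixmier algebra for a proper Levi subgroup of $L$. The \emph{sheet} of a rigid $A$ is the set of isomorphism classes of the algebras $\Ind_PA_\xi$, where $\xi\in\z^*$ and $P\in\Pc$. By (\ref{eqStages}), every completely prime Dixmier algebra for $G$ belongs to some sheet.

\begin{problem}
\label{pb1}
Is the isomorphism class of $\Ind_PA_\xi$ independent of $P\in\Pc$, for every completely prime $A$ and every $\xi\in\z^*$?
\end{problem}

\begin{problem}
\label{pb2}
Are distinct sheets disjoint?
\end{problem}

\section{Induction at a generic parameter}
\label{sGen}

\subsection{Generalized Verma bimodules}

In this subsection we bound the multiplicities of an induced algebra by means of the Casimir operator.

Fix a nondegenerate invariant symmetric form on $\g$ that is positive definite on the real span of the roots. Let $\Omega$ and $\Omega'$ be the corresponding Casimir elements of $\g$ and $\l'$, and put $c:=\phi(\Omega')\in\C$.

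For a finite dimensional $L$-module $F$, consider $F\tp A$ as a tensor product of left $\l'$-modules. The operator $\Omega'-c$ preserves its $L$-isotypic components, which are finite dimensional. Let $\Sigma(A)\subset\C$ be the set of eigenvalues of $\Omega'-c$ on all the modules $F\tp A$. For $\nu\in\Lambda$ and $\kappa\in\Sigma(A)$ put
$$
\ell_{\nu,\kappa}(\xi):=\kappa+(\nu,\nu)-2(\xi,\nu).
$$

Part 1 of the next lemma is a version, with coefficients in $A$, of the description of intertwining operators between generic Verma modules. That description is used in \cite{EV} for Borel subalgebras, and in \cite[Sections 6 and 8]{DM} for Levi subalgebras. The use of the Casimir operator follows \cite{V1}.

\begin{lemma}
\label{lmCas}
Let $R$ be a field and $M=M_P(A_\xi)$.
\begin{enumerate}
\item Suppose that $\ell_{\nu,\kappa}(\xi)\ne0$ for all $\nu\in\Lambda_P$ and $\kappa\in\Sigma(A)$. Then $M^\n=1\tp A_\xi$, and
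$$\Hom_G(V,\Ind_PA_\xi)\simeq\Hom_L(V,A)\tp R.$$
\item Suppose that $R=\C$ and $\ell_{-\nu,\kappa}(\xi)\ne0$ for all $\nu\in\Lambda_P$ and $\kappa\in\Sigma(A)$. Then
$$[\Ind_PA_\xi:V]\le\dim\Hom_L(V,A).$$
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that a vector in a $\g$-module is annihilated by $\n$ and has $\z$-weight $\eta-\rho_P$. Then $\Omega$ acts on it as $\Omega'+(\eta,\eta)-(\rho_P,\rho_P)$. In particular, $\Omega$ acts on $M$ by the scalar
$$\omega:=c+(\xi,\xi)-(\rho_P,\rho_P).$$

1. Let $\nu\in\Lambda_P$, and let $m\in\U(\n^-)_{-\nu}\tp A_\xi$ be annihilated by $\n$. Here $\eta=\xi-\nu$, and the equality $\Omega m=\omega m$ becomes
$$
\bigl(\Omega'-c+(\nu,\nu)-2(\xi,\nu)\bigr)m=0.
$$
This operator is invertible by assumption. Hence $m=0$, and $M^\n=1\tp A_\xi$.

The $L$-equivariant projection $M\to1\tp A_\xi$ gives a $P$-map $M\to\ind_L^PA_\xi$. Its kernel is $P$-stable and contains no nonzero $\n$-invariants, so it is zero. As $L$-modules, both sides are isomorphic to $S(\n^-)\tp A_\xi$, whose isotypic components are finite dimensional over $R$. So the map is bijective, and (\ref{eqFrob}) gives the claim.

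2. We must bound the dimension of $(V^*\tp M)^P$. The module $V^*\tp M$ has a finite filtration by $P$-stable $\g$-submodules with quotients $M_P(F_\nu\tp A_\xi)$, where $F_\nu$ are the $\z$-weight spaces of $V^*$. Let $m\ne0$ be a $P$-invariant vector in such a quotient. Then $m\in\U(\n^-)_{-\nu}\tp F_\nu\tp A$, so $\nu\in\Lambda_P\cup\{0\}$.

Invariance means that $\n m=0$ and $xm=m\bigl(\phi_\xi(x)-\rho_P(x)\bigr)$ for $x\in\l$. Therefore $\Omega m=\omega m$. On the other hand, the eigenvalues of $\Omega-\omega$ on $M_P(F_\nu\tp A_\xi)$ have the form
$$
\kappa+(\xi+\nu,\xi+\nu)-(\xi,\xi)=\ell_{-\nu,\kappa}(\xi),\qquad\kappa\in\Sigma(A).
$$
This excludes $\nu\in\Lambda_P$. Thus only the quotient with $\nu=0$ has invariants, and they lie in $(F_0\tp A)^L=\Hom_L(V,A)$.
\end{proof}

\subsection{Change of the parabolic subgroup}

We now compare two parabolic subgroups over a field. The functor $\Phi$ in the next proof is a form of Arkhipov's twisting functor, \cite{A}. We verify directly the properties that we use.

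\begin{propn}
\label{prGeneric}
Let $R=K$ be a field, and suppose that $(\xi,\nu)\notin\C$ for all nonzero $\nu\in\Lambda$. Then for any $P,P'\in\Pc$ the algebras $B=\Ind_PA_\xi$ and $B'=\Ind_{P'}A_\xi$ are isomorphic, by an isomorphism compatible with the maps from $\U(\g)\tp K$.
\end{propn}
\begin{proof}
Lemma \ref{lmCas}(1) applies to both $P$ and $P'$. Put $M=M_P(A_\xi)$ and $M'=M_{P'}(A_\xi)$, and let $\n'$ and $\n'^-$ be the two nilradicals attached to $P'$. We have a decomposition into $L$-stable subalgebras
$$
\n^-=\m\oplus\m',\qquad \m:=\n^-\cap\n',\quad \m':=\n^-\cap\n'^-.
$$
Let $H$ be the unipotent group with Lie algebra $\m$.

{\em Step 1: a new $B$-module.} On the space $\O(H)\tp M$ of functions $F\colon H\to M$ define
$$
(\nabla_yF)(h)=(\partial_yF)(h)+yF(h),\qquad (b*F)(h)=(h^{-1}b)F(h),
$$
for $y\in\m$ and $b\in B$. Here $\partial_y$ is the left invariant vector field, and $h^{-1}b$ refers to the $G$-action on $B$. Since $\partial_y(h^{-1}b)=-[\phi(y),h^{-1}b]$, the operators $\nabla_y$ commute with $b*$. So the space of coinvariants
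$$
\Phi(M):=(\O(H)\tp M)/\nabla_\m(\O(H)\tp M)
$$
is a $(B,A_\xi)$-bimodule. The formula $(lF)(h)=l\,F(l^{-1}hl)$ defines a compatible $L$-action on it.

The module $M=\U(\m)\tp\U(\m')\tp A_\xi$ is free over $\U(\m)$. Therefore, as $L$-modules,
\begin{equation}
\label{eqChar}
\Phi(M)\simeq\O(H)\tp\U(\m')\tp A_\xi\simeq S(\n'^-)\tp A_\xi .
\end{equation}
The second isomorphism holds because $\m^*\simeq\n\cap\n'^-$.

{\em Step 2: identification with $M'$.} By (\ref{eqChar}), the $\z$-weights of the $L$-module $\Phi(M)$ lie in $-\Lambda_{P'}\cup\{0\}$. The zero weight space consists of the classes of the constant functions $a\in A_\xi$. It follows that $\n'*a=0$.

Let $x\in\l$ and let $\{y_i\}$ be a basis of $\m$. Write $\Ad(h^{-1})x=x+\sum_if_i(h)y_i$. Differentiating along $y_i$ gives $[\Ad(h^{-1})x,y_i]=\sum_j(\partial_{y_i}f_j)y_j$. Hence $\sum_i\partial_{y_i}f_i=\tr_\m\ad x$. In $\Phi(M)$ we have $f_i\tp y_ia=-(\partial_{y_i}f_i)\tp a$, and so
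$$
x*a=\bigl(\phi_\xi(x)-\rho_P(x)-\tr_\m\ad x\bigr)a=\bigl(\phi_\xi(x)-\rho_{P'}(x)\bigr)a .
$$
We obtain an $L$-equivariant map of $(\U(\g),A_\xi)$-bimodules $M'\to\Phi(M)$ that is the identity on $A_\xi$. Its kernel has no nonzero $\n'$-invariants, by Lemma \ref{lmCas}(1), so it is injective. By (\ref{eqChar}), the $L$-isotypic components of both sides have the same finite dimension. Hence the map is bijective.

{\em Step 3: the isomorphism.} The action of $B$ on $\Phi(M)=M'$ defines a homomorphism $\theta\colon B\to\End_{A_\xi}(M')$ compatible with $\U(\g)\tp K$. It commutes with $\ad\g$, so its image lies in $B'$.

The existence of $\theta$ shows that the annihilator of $M$ in $\U(\g)\tp K$ is contained in that of $M'$. By symmetry, the two annihilators are equal. Thus $\theta$ is injective on the image of $\U(\g)\tp K$. By Lemma \ref{lmMeet} and Propositions \ref{prDomain} and \ref{prFinite}, it is injective on $B$. Finally, $B$ and $B'$ have the same finite multiplicities by Lemma \ref{lmCas}(1). So $\theta$ is bijective.
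\end{proof}

\section{Independence of the parabolic subgroup}
\label{sInd}

\subsection{Polynomial families}

In this subsection we show that the isomorphism of Proposition \ref{prGeneric} has no poles.

\begin{thm}
\label{thFamily}
Let $R$ be a polynomial algebra over $\C$, and let $\xi\in\z^*\tp R$ satisfy $(\xi,\nu)\notin\C$ for all nonzero $\nu\in\Lambda$. Then the algebras $\Ind_PA_\xi$, $P\in\Pc$, are isomorphic, compatibly with the maps from $\U(\g)\tp R$. In particular, this holds for $R=\C[\z^*]$ and the tautological $\xi$.
\end{thm}
\begin{proof}
Let $K$ be the field of fractions of $R$. Put $B=\Ind_PA_\xi$ and $B'=\Ind_{P'}A_\xi$. By Propositions \ref{prDomain} and \ref{prGeneric}, we may regard $B$ and $B'$ as $\U(\g)\tp R$-subalgebras of one algebra $B\tp_RK=B'\tp_RK$. By symmetry, it is enough to show that $B\subset B'$.

Since $B$ is finitely generated over $\U(\g)\tp R$, there is a nonzero $r\in R$ with $rB\subset B'$. Take $b\in B$ and write $b=b'/s$, where $b'\in B'$ and $s\in R$ has as few irreducible factors as possible. Suppose that an irreducible $q$ divides $s$. Then $b'\notin qB'$.

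Write $r=q^jr_0$ with $q\nmid r_0$. For every $n$ we have $b^n\in B$, and hence
$$
q^jr_0\,b'^{\,n}=s^n\,(rb^n)\in q^nB'.
$$
Taking $n=j+1$, we get $r_0\,b'^{\,n}\in qB'$. But Proposition \ref{prDomain} embeds $B'/qB'$ in an induced algebra over $R/qR$, which is a domain. The elements $r_0$ and $b'$ are nonzero there. This is a contradiction. So $s$ is a unit and $b\in B'$.
\end{proof}

\subsection{The flat induced algebra}

In the rest of the paper $\xi\in\z^*$ is numerical.

\begin{thm}
\label{thFlat}
For every $\xi\in\z^*$ there is a completely prime Dixmier algebra $C$ for $G$, together with embeddings of Dixmier algebras $C\subset\Ind_PA_\xi$ for all $P\in\Pc$, such that
\begin{enumerate}
\item $[C:V]=\dim\Hom_L(V,A)$ for all $V$, that is, $C\simeq\ind_L^GA$ as a $G$-module;
\item $C$ and $\Ind_PA_\xi$ have the same skew field of fractions.
\end{enumerate}
\end{thm}
\begin{proof}
The lattice $\Lambda$ is countable, so we can choose $\zeta\in\z^*$ with $(\zeta,\nu)\neq0$ for all nonzero $\nu\in\Lambda$. Take $R=\C[t]$. By Theorem \ref{thFamily}, the algebra $B=\Ind_PA_{\xi+t\zeta}$ does not depend on $P$. Put $C:=B/tB$. By Proposition \ref{prDomain}, it embeds in every $E=\Ind_PA_\xi$. Hence it is a completely prime Dixmier algebra.

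The $\C[t]$-module $\Hom_G(V,B)$ is finitely generated and torsion free, so it is free. Its rank is $\dim\Hom_L(V,A)$, by Lemma \ref{lmCas}(1) over $\C(t)$. This proves 1.

Let $U$ be the image of $\U(\g)$ in $C$. By Propositions \ref{prDomain}(3) and \ref{prFinite},
$$\GK(E/C)<d=\GK E=\GK U.$$
So no element of $E/C$ generates a free $U$-module. In other words, for each $b\in E$ there is a nonzero $u\in U$ with $ub\in C$. This proves 2.
\end{proof}

We call $C$ a \emph{flat induced algebra}. We make no claim that it is independent of $\zeta$ in general.

\begin{corollary}
\label{corFlat}
Let $\xi\in\z^*$.
\begin{enumerate}
\item The kernel $I$ of the map $\U(\g)\to\Ind_PA_\xi$ does not depend on $P$.
\item We have $[\Ind_PA_\xi:V]\ge\dim\Hom_L(V,A)$. Equality holds for all $V$ if and only if $\Ind_PA_\xi=C$.
\item If $I$ is a maximal ideal, then $\Ind_PA_\xi=C$ for all $P$.
\end{enumerate}
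\end{corollary}
\begin{proof}
Only 3 needs an argument. In the notation of the previous proof, $E/C$ is finitely generated as a right $U$-module, and each generator has a nonzero left annihilator in $U$. In a Noetherian domain, finitely many nonzero left ideals have nonzero intersection. So the left annihilator of $E/C$ is a nonzero two-sided ideal of $U$. If $U$ is simple, this forces $E=C$.
\end{proof}

Assertion 1 may well be known to experts; compare \cite{BJ,BJo}.

\subsection{Exceptional parameters}

\begin{definition}
\label{defExc}
A character $\xi\in\z^*$ is \emph{exceptional} for $A$ if there are $\nu\in\Lambda\setminus\{0\}$ and $\kappa\in\Sigma(A)$ such that
$$
2(\xi,\nu)=\kappa+(\nu,\nu)\qquad\mbox{and}\qquad\Rea\kappa+(\nu,\nu)\le0 .
$$
\end{definition}

Let $\gamma$ represent the infinitesimal character of $A$ with respect to $\l'$. By Kostant's theorem, \cite{K}, the infinitesimal characters occurring in $F\tp A$ have the form $\gamma+\mu$, where $\mu$ is a weight of $F$. So each $\kappa\in\Sigma(A)$ equals
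\begin{equation}
\label{eqKappa}
(\gamma+\mu,\gamma+\mu)-(\gamma,\gamma)
\end{equation}
for some integral weight $\mu$ of $\l'$. The inequality in Definition \ref{defExc} has only finitely many solutions $(\mu,\nu)$. Thus \emph{the exceptional characters form a finite union of affine hyperplanes}.

Following \cite{V1}, we call $A$ \emph{weakly unipotent} if $\gamma$ is real and no infinitesimal character of $\l'$ shorter than $\gamma$ occurs in $F\tp A$, for any finite dimensional $L$-module $F$. Then all $\kappa\in\Sigma(A)$ are nonnegative, and there are no exceptional characters.

\begin{thm}
\label{thMain}
Suppose that $\xi$ is not exceptional for $A$. Then the Dixmier algebras $\Ind_PA_\xi$, $P\in\Pc$, are all isomorphic, and as $G$-modules they are isomorphic to $\ind_L^GA$. In particular, if $A$ is weakly unipotent, this holds for every $\xi\in\z^*$.
\end{thm}
\begin{proof}
The set $\Pc$ corresponds to the chambers of a hyperplane arrangement, so we can choose $P$ with $\Rea(\xi,\nu)\le0$ for all $\nu\in\Lambda_P$. If $\ell_{\nu,\kappa}(\xi)=0$ for some $\nu\in\Lambda_P$, then $\Rea\kappa+(\nu,\nu)=2\Rea(\xi,\nu)\le0$, and $\xi$ is exceptional. Hence Lemma \ref{lmCas}(1) applies to $P$, and Lemma \ref{lmCas}(2) applies to the opposite subgroup $P^-$. By Corollary \ref{corFlat}(2),
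$$
\Ind_PA_\xi=C=\Ind_{P^-}A_\xi .
$$
If $L$ is a maximal proper Levi subgroup, then $\Pc=\{P,P^-\}$ and the proof is complete.

In general, it remains to compare $P_1,P_2\in\Pc$ whose chambers share a wall. They lie in one parabolic subgroup $Q$, whose Levi factor $L_1$ contains $L$ as a maximal proper Levi subgroup. The lattice $\Lambda$ for $L_1$ is contained in the one for $G$, so $\xi$ is not exceptional relative to $L_1$. By the case just treated, $\Ind_{P_1\cap L_1}A_\xi\simeq\Ind_{P_2\cap L_1}A_\xi$. Now apply $\Ind_Q$ and use (\ref{eqStages}).
\end{proof}

\section{Counterexamples for special linear groups}
\label{sEx}

Let $M(\la)$ be the Verma module of highest weight $\la-\rho$. For $\la-\mu$ integral we write $\Lc(\la,\mu):=\Lc(M(\la),M(\mu))$, with $D=\C$. If $M(\mu)$ is simple, then
\begin{equation}
\label{eqMult}
[\Lc(\la,\mu):V]=\dim V[\mu-\la],
\end{equation}
where $V[\,\cdot\,]$ is a weight space. This is standard and is proved like Lemma \ref{lmCas}(1). For $SL_2$ we identify weights with numbers, so that $\rho=1$.

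\subsection{Dixmier algebras for $SL_2$}

We recall a family of algebras from \cite{V2}. In \cite{Sm} they are identified with the rings of differential operators on the cuspidal curves $v^2=u^{2k+1}$.

Fix an integer $k\ge0$. In the algebra $\C[x^{\pm1}]\langle\partial\rangle$ of differential operators consider the $\mathfrak{sl}_2$-triple
$$
e=\tfrac12x^2,\qquad h=x\partial+\tfrac12,\qquad f=-\tfrac12\bigl(\partial^2-k(k+1)x^{-2}\bigr).
$$
Let $A^{(k)}$ be the subalgebra of elements that are finite under the adjoint action of this triple. It splits into even and odd parts under $x\mapsto-x$.

\begin{lemma}
\label{lmSL2}
$A^{(k)}$ is a completely prime Dixmier algebra for $SL_2$. For either choice of sign in $y=\pm(k+\frac12)$, there are bimodule isomorphisms $A^{(k)}_\ev\simeq\Lc(y,y)$ and $A^{(k)}_\odd\simeq\Lc(y,-y)$. The first one sends $1$ to the identity operator.
\end{lemma}
\begin{proof}
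The operators commuting with $e$ are the Laurent polynomials, and $x^n$ has weight $n$. For $n\ge0$ the operator $(\ad f)^{n+1}x^n$ commutes with $e$, so it is a function. We have $f(x^s)=-\frac12(s+k)(s-k-1)x^{s-2}$, and in particular $f(x^{-k})=0$. Applying $(\ad f)^{n+1}x^n$ to $x^{-k}$, we see that it vanishes if and only if
$$
\prod_{j=0}^n(n-2j)(n-2j-2k-1)=0 .
$$
So $A^{(k)}$ is multiplicity free, and its highest weights are all even $n\ge0$ and all odd $n\ge2k+1$. Since $x^{n+2}=2e\,x^n$, it is generated over $\U(\mathfrak{sl}_2)$ by $1$ and the $SL_2$-submodule containing $x^{2k+1}$. It is clearly a domain.

The spaces $x^{-k}\C[x^2]$ and $x^{k+1}\C[x^2]$ are lowest weight modules. After conjugation by the Weyl element they become the simple modules $M(k+\frac12)$ and $M(-k-\frac12)$. The even part of $A^{(k)}$ preserves these spaces, and the odd part maps each of them to the other. A nonzero differential operator annihilates neither of them. This gives embeddings into $\Lc(y,y)$ and $\Lc(y,-y)$, which are onto by (\ref{eqMult}).
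\end{proof}

Now let $G=SL_{2r}$. Let $L$ be the block diagonal subgroup with $r$ blocks of size two, and $P$ the block upper triangular subgroup. For $\kk=(k_1,\dots,k_r)$ put
$$
A^{\kk}:=\bigotimes_iA^{(k_i)}_\ev\ \oplus\ \bigotimes_iA^{(k_i)}_\odd .
$$
This is a subalgebra of the ring of differential operators on $(\C^\times)^r$, so it is a domain.

We have $L=SL_2^r\cdot Z(L)^\circ$. The intersection of the two factors consists of the tuples of signs with product $1$, and these act trivially on $A^\kk$. So $A^\kk$ is a completely prime Dixmier algebra for $L$, with $\phi(\z)=0$. The central element $\epsilon=e^{\pi i/r}\cdot1$ of $G$ acts by $1$ on the first summand and by $-1$ on the second. We use $\epsilon$ to define the even and odd parts of any $G$-module in which $\epsilon^2$ acts trivially.

\begin{lemma}
$A^\kk$ is rigid.
\end{lemma}
\begin{proof}
A proper Levi subgroup $L_0\subset L$ has a block of size one, so its center is connected. Hence $\epsilon\in Z(L_0)$ acts trivially on every completely prime Dixmier algebra for $L_0$, and on every algebra induced from it. But $\epsilon$ acts nontrivially on $A^\kk$.
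\end{proof}

We write weights of $G$ as $2r$-tuples modulo $(1,\dots,1)$. Take $a,b\in\C^r$ with $a_i-b_i=\pm(k_i+\frac12)$, and put
$$
\la=(a_1,b_1,\dots,a_r,b_r),\qquad\bar\la=(b_1,a_1,\dots,b_r,a_r),\qquad\xi=\la|_\z .
$$
By Lemma \ref{lmSL2} and (\ref{eqMult}), the two summands of $A^\kk_\xi$ are the bimodules $\Lc(\la,\la)$ and $\Lc(\la,\bar\la)$ for the group $L$. The functor $M_P$ takes Verma modules for $\l$ to Verma modules for $\g$ with the same parameter. So Lemma \ref{lmStages} gives bimodule isomorphisms
\begin{equation}
\label{eqParts}
(\Ind_PA^\kk_\xi)_\ev\simeq\Lc(\la,\la),\qquad(\Ind_PA^\kk_\xi)_\odd\simeq\Lc(\la,\bar\la).
\end{equation}
The natural map $\U(\g)/\Ann M(\la)\to\Lc(\la,\la)$ is bijective for every $\la$, \cite{J1}, and $\Ann M(\la)$ depends only on the Weyl group orbit of $\la$, \cite{Dix}.

\subsection{Simple reflections}

The following rules are special cases of known properties of intertwining operators and completion functors, \cite{Du,E,J2}.

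\begin{lemma}
\label{lmMoves}
Let $s$ be the transposition $(i,i+1)$ and let $\la-\mu$ be integral. Then there are bimodule isomorphisms
\begin{enumerate}
\item[(a)] $\Lc(\la,\mu)\simeq\Lc(s\la,s\mu)$ \ if $\la_i-\la_{i+1}\notin\Z$;
\item[(b)] $\Lc(\la,\mu)\simeq\Lc(\la,s\mu)$ \ if $\la_i-\la_{i+1}\in\Z_{\le0}$;
\item[(c)] $\Lc(\la,\mu)\simeq\Lc(s\la,\mu)$ \ if $\mu_i-\mu_{i+1}\in\Z_{\ge0}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemma \ref{lmStages}, applied to the minimal parabolic subgroup attached to $s$, reduces all three statements to $SL_2$. Put $y=\la_i-\la_{i+1}$ and $y'=\mu_i-\mu_{i+1}$.

(a) All the Verma modules involved are simple. So $\Lc(y,y')$ and $\Lc(-y,-y')$ are principal series modules of $SL_2(\C)$ with opposite parameters. For $y\notin\Z$ they are irreducible and isomorphic, \cite{Du}.

(b) We may assume $y'>0$. The quotient $M(y')/M(-y')$ is finite dimensional, so its tensor product with $V^*$ has no highest weight vector of weight $y-1<0$. Hence the inclusion $\Lc(y,-y')\subset\Lc(y,y')$ is an equality.

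(c) We may assume $y>0$. It suffices to show that the restriction map
$$\Hom(M(y),X)\to\Hom(M(-y),X)$$
is bijective for $X=V^*\tp M(y')$. This module is projective in the category $\O$. Its indecomposable summands with infinitesimal character $y$ are copies of $M(y)$ and of the projective cover of $M(-y)$. For each of these, both spaces are one dimensional. The restriction map is injective because $f$ acts injectively.
\end{proof}

Suppose now that $a_i-a_j\in\Z$ for all $i,j$. Then all the differences $a_i-b_j$ lie in $\frac12+\Z$. Repeated use of (a) moves the entries $a_i$ of $\la$ to the left, and we obtain
\begin{equation}
\label{eqSorted}
(\Ind_PA^\kk_\xi)_\odd\simeq\Lc\bigl((a|b),(b|a)\bigr),
\end{equation}
where $(a|b):=(a_1,\dots,a_r,b_1,\dots,b_r)$.

\subsection{Dependence on the parabolic subgroup}

\begin{thm}
\label{thSL4}
Let $G=SL_4$ and $A=A^{(1,0)}$. The Dixmier algebras $\Ind_PA_\xi$ and $\Ind_{P^-}A_\xi$ are isomorphic if and only if $\xi\ne0$. For $\xi=0$, the first algebra contains the $G$-module $S^2(\C^4)^*$ but not $S^2\C^4$, and the second contains $S^2\C^4$ but not $S^2(\C^4)^*$. Thus the answer to Problem \ref{pb1} is negative.
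\end{thm}
\begin{proof}
We use the trace form. By (\ref{eqKappa}), every $\kappa\in\Sigma(A)$ has the form $\frac12(y_1^2+y_2^2)-\frac54$ with $y_1,y_2\in\frac12+\Z$. Hence $\kappa\ge-1$. The lattice $\Lambda$ is generated by $\frac12(1,1,-1,-1)$, which has length $1$. So the inequality in Definition \ref{defExc} forces $\kappa+(\nu,\nu)=0$, and then $\xi=0$. By Theorem \ref{thMain}, the two algebras are isomorphic for $\xi\neq0$.

Let $\xi=0$. The element $\epsilon$ acts by $-1$ on $S^2\C^4$ and on its dual, so only the odd parts matter. Take $a=(\frac34,-\frac14)$ and $b=(-\frac34,\frac14)$, and put
$$
\mu=\tfrac14(-3,1,-1,3).
$$
No difference $\mu_i-\mu_j$ with $i<j$ is a positive integer, so $M(\mu)$ is simple. By (\ref{eqSorted}) and Lemma \ref{lmMoves}(b) with $i=3$,
$$
(\Ind_PA_0)_\odd\simeq\Lc\bigl(\tfrac14(3,-1,-3,1),\tfrac14(-3,1,3,-1)\bigr)\simeq\Lc\bigl(\tfrac14(3,-1,-3,1),\mu\bigr).
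$$
By (\ref{eqMult}), the multiplicity of $V$ here is the dimension of its weight space of weight $\frac12(-3,1,1,1)\equiv(-2,0,0,0)$. This dimension is $1$ for $S^2(\C^4)^*$ and $0$ for $S^2\C^4$.

Conjugation by the matrix that swaps the two blocks gives an isomorphism $\Ind_{P^-}A_0\simeq\Ind_PA^{(0,1)}_0$. For the latter algebra we take $a=(-\frac14,\frac34)$ and $b=(\frac14,-\frac34)$. By (\ref{eqSorted}) and Lemma \ref{lmMoves}(b) with $i=1$,
$$
(\Ind_{P^-}A_0)_\odd\simeq\Lc\bigl(\tfrac14(-1,3,1,-3),\tfrac14(1,-3,-1,3)\bigr)\simeq\Lc\bigl(\tfrac14(-1,3,1,-3),\mu\bigr).
$$
Now the relevant weight is $\frac12(-1,-1,-1,3)\equiv(0,0,0,2)$, and the two multiplicities are interchanged.
\end{proof}

\begin{remark}
The algebra $A^{(1,0)}$ is simple. This follows from Lemma \ref{lmMeet}, since the image of $\U(\l)$ in it is simple. So assuming simplicity does not rescue Problem \ref{pb1}. The example also shows that the exceptional set in Theorem \ref{thMain} cannot be made smaller in general, and that the inclusion in Theorem \ref{thFlat} can be strict for all $P$ at once.
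\end{remark}

\subsection{Sheets that meet}

\begin{thm}
\label{thSL6}
Let $G=SL_6$. The sheets of the rigid algebras $A^{(0,0,2)}$ and $A^{(0,1,2)}$ are distinct and have a common member. Thus the answer to Problem \ref{pb2} is negative.
\end{thm}
\begin{proof}
By (\ref{eqParts}) and Corollary \ref{corFlat}(1), each member of the second sheet has an infinitesimal character with two coordinates that differ by $\frac32$. A member of the first sheet with sufficiently general $\xi$ has no such pair of coordinates. So the sheets are distinct.

Put
$$
a=(3,2,1),\quad a'=(2,3,1),\qquad b=(\tfrac52,\tfrac32,\tfrac72),\quad b'=(\tfrac52,\tfrac72,\tfrac32).
$$
The pair $(a,b)$ defines an algebra $E=\Ind_PA^{(0,0,2)}_\xi$, and the pair $(a',b)$ defines an algebra $E'=\Ind_PA^{(0,1,2)}_{\xi'}$. We will show that $E\simeq E'$.

The corresponding weights $\la$ differ by a permutation. So both even parts are the same primitive quotient $U=\U(\g)/\Ann M(\la)$. For the odd parts, (\ref{eqSorted}) and Lemma \ref{lmMoves} give
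$$
\begin{array}{rcll}
E'_\odd&\simeq&\Lc\bigl((a'|b),(b|a')\bigr)&\\[2pt]
&\simeq&\Lc\bigl((a|b),(b|a')\bigr)&\quad\mbox{by (c) with }i=1,\\[2pt]
&\simeq&\Lc\bigl((a|b'),(b|a')\bigr)&\quad\mbox{by (c) with }i=5,\\[2pt]
&\simeq&\Lc\bigl((a|b'),(b|a)\bigr)&\quad\mbox{by (b) with }i=4,\\[2pt]
&\simeq&\Lc\bigl((a|b),(b|a)\bigr)\simeq E_\odd&\quad\mbox{by (c) with }i=5.
\end{array}
$$
Let $\iota\colon E_\odd\to E'_\odd$ be the resulting isomorphism of $U$-bimodules. It remains to compare the products of odd elements.

Let $Q$ be the skew field of fractions of $U$. Its center is $\C$, because $U$ is a primitive quotient of $\U(\g)$, \cite[Section 4.1]{Dix}. Choose a nonzero $y\in E_\odd$ and put $y'=\iota(y)$. In the skew field of $E$, every odd element $y_1$ equals $(y_1y)y^{-2}\cdot y$. So $E_\odd\subset Qy$, and conjugation by $y$ is an automorphism $\tau$ of $Q$.

Since $\iota$ is left $U$-linear, $\iota(qy)=qy'$ whenever $q\in Q$ and $qy\in E_\odd$. Since it is also right $U$-linear, $y'u=\tau(u)y'$ for $u\in U$, and hence for $u\in Q$. Therefore the elements $y^2,y'^2\in U$ induce the same inner automorphism $\tau^2$ of $Q$, and their ratio is a nonzero scalar. After rescaling $\iota$ we may assume that $y^2=y'^2$. Then
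$$
\iota(q_1y)\,\iota(q_2y)=q_1\tau(q_2)y'^2=q_1\tau(q_2)y^2=(q_1y)(q_2y).
$$
Thus $\mathrm{id}_U\oplus\iota$ is an isomorphism of Dixmier algebras $E\to E'$.
\end{proof}

\begin{remark}
Both algebras in this proof are induced from the same subgroup $P$. So the conclusion stays the same if a parabolic subgroup is fixed in the definition of a sheet.
\end{remark}

\begin{thebibliography}{LMM}

\bibitem[A]{A} S. Arkhipov:
{\em Algebraic construction of contragradient quasi-Verma modules in positive characteristic},
Adv. Stud. Pure Math. {\bf 40} (2004) 27--68.

\bibitem[B]{B} W. Borho:
{\em \"Uber Schichten halbeinfacher Lie-Algebren},
Invent. Math. {\bf 65} (1981) 283--317.

\bibitem[BB]{BB} W. Borho, J.-L. Brylinski:
{\em Differential operators on homogeneous spaces I},
Invent. Math. {\bf 69} (1982) 437--476.

\bibitem[BJ]{BJ} W. Borho, J. C. Jantzen:
{\em \"Uber primitive Ideale in der Einh\"ullenden einer halbeinfachen Lie-Algebra},
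Invent. Math. {\bf 39} (1977) 1--53.

\bibitem[BJo]{BJo} W. Borho, A. Joseph:
{\em Sheets and topology of primitive spectra for semisimple Lie algebras},
J. Algebra {\bf 244} (2001) 76--167.

\bibitem[C]{C} N. Conze:
{\em Alg\`ebres d'op\'erateurs diff\'erentiels et quotients des alg\`ebres enveloppantes},
Bull. Soc. Math. France {\bf 102} (1974) 379--415.

\bibitem[Dix]{Dix} J. Dixmier:
{\em Enveloping algebras},
Grad. Stud. Math. {\bf 11}, AMS, Providence, 1996.

\bibitem[DM]{DM} J. Donin, A. Mudrov:
{\em Dynamical Yang-Baxter equation and quantum vector bundles},
Commun. Math. Phys. {\bf 254} (2005) 719--760.

\bibitem[Du]{Du} M. Duflo:
{\em Repr\'esentations irr\'eductibles des groupes semi-simples complexes},
Lecture Notes in Math. {\bf 497} (1975) 26--88.

\bibitem[E]{E} T. Enright:
{\em On the fundamental series of a real semisimple Lie algebra: their irreducibility, resolutions and multiplicity formulae},
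Ann. of Math. {\bf 110} (1979) 1--82.

\bibitem[EV]{EV} P. Etingof, A. Varchenko:
{\em Exchange dynamical quantum groups},
Commun. Math. Phys. {\bf 205} (1999) 19--52.

\bibitem[J1]{J1} A. Joseph:
{\em Kostant's problem, Goldie rank and the Gelfand-Kirillov conjecture},
Invent. Math. {\bf 56} (1980) 191--213.

\bibitem[J2]{J2} A. Joseph:
{\em The Enright functor on the Bernstein-Gelfand-Gelfand category $\O$},
Invent. Math. {\bf 67} (1982) 423--445.

\bibitem[K]{K} B. Kostant:
{\em On the tensor product of a finite and an infinite dimensional representation},
J. Funct. Anal. {\bf 20} (1975) 257--285.

\bibitem[Lo]{Lo} I. Losev:
{\em Deformations of symplectic singularities and orbit method for semisimple Lie algebras},
arXiv:1605.00592.

\bibitem[LMM]{LMM} I. Losev, L. Mason-Brown, D. Matvieievskyi:
{\em Unipotent ideals and Harish-Chandra bimodules},
arXiv:2108.03453.

\bibitem[LS]{LS} G. Lusztig, N. Spaltenstein:
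{\em Induced unipotent classes},
J. London Math. Soc. {\bf 19} (1979) 41--52.

\bibitem[McG]{McG} W. McGovern:
{\em Unipotent representations and Dixmier algebras},
Compositio Math. {\bf 69} (1989) 241--276.

\bibitem[Sm]{Sm} S. P. Smith:
{\em Overrings of primitive factor rings of $U(sl(2,\C))$},
J. Pure Appl. Algebra {\bf 63} (1990) 207--218.

\bibitem[V1]{V1} D. Vogan:
{\em Unitarizability of certain series of representations},
Ann. of Math. {\bf 120} (1984) 141--187.

\bibitem[V2]{V2} D. Vogan:
{\em The orbit method and primitive ideals for semisimple Lie algebras},
CMS Conf. Proc. {\bf 5} (1986) 281--316.

\bibitem[V3]{V3} D. Vogan:
{\em Dixmier algebras, sheets, and representation theory},
Progr. Math. {\bf 92}, Birkh\"auser, Boston (1990) 333--395.

\end{thebibliography}
\end{document}
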